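\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\soc}{\mathrm{soc}}

\theoremstyle{plain}
\newtheorem{shtheorem}{Theorem}
\newtheorem{shcorollary}[shtheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Distinguishing number two beyond semiprimitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devillers, Harper and Morgan proved that every imprimitive semiprimitive group other than $\GL(2,3)$ has distinguishing number two. We extend this in two ways. First, we assume only that the kernel of the action on one maximal block system is semiregular, and we determine all the exceptions. Second, we drop transitivity and all conditions on normal subgroups: a finite permutation group whose point stabilisers do not involve $\alt(d)$ has distinguishing number two once its minimal degree exceeds a constant depending only on $d$. This answers, for finite graphs, Babai's question on graphs of bounded valency and large motion.
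\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\Omega$ be a finite set and let $G \leq \sym(\Omega)$. A colouring of $\Omega$ is \emph{distinguishing} if no non-identity element of $G$ preserves it, and the \emph{distinguishing number} $D(G)$ is the least number of colours in such a colouring. We call a subset of $\Omega$ \emph{regular} if its setwise stabiliser is trivial. Thus a non-trivial group has distinguishing number two exactly when it has a regular subset.

Cameron, Neumann and Saxl \cite{cns} showed that only finitely many primitive groups, other than the alternating and symmetric groups, lack a regular subset. A transitive group is \emph{semiprimitive} if all its intransitive normal subgroups are semiregular, and this class includes the primitive and quasiprimitive groups. The distinguishing number of every semiprimitive group is known. In the following statement, part~(i) is due to Seress \cite{seress} and Dolfi \cite{dolfi} (see \cite[Tables~1 and~2]{dhm}), and part~(ii) is due to Devillers, Harper and Morgan \cite[Theorems~2 and~3]{dhm}.

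\begin{shtheorem}\label{t:known}
Let $G \leq \sym(n)$ be semiprimitive, with $\alt(n) \not\leq G$.
\begin{enumerate}
\item If $G$ is primitive, then $D(G) \leq 4$, and $D(G)=2$ with $43$ exceptions. The groups with $D(G)=4$ are $\PGL(2,5)$, $\PSL(3,2)$, $\AGL(3,2)$, $\mathrm{M}_{11}$ and $\mathrm{M}_{12}$, of degrees $6$, $7$, $8$, $11$ and $12$.
\item If $G$ is imprimitive, then $D(G)=2$, unless $G=\GL(2,3)$ and $n=8$, when $D(G)=3$.
\end{enumerate}
\end{shtheorem}

The aim of this paper is to show that much less than semiprimitivity is needed. Our first result restricts just one normal subgroup. Call a $G$-invariant partition \emph{maximal} if it has at least two parts and $G$ permutes the parts primitively.

\begin{shtheorem}\label{t:kernel}
Let $G$ be a transitive group with a maximal invariant partition $\Sigma$ into $m$ parts of size $k \geq 2$. Assume that the kernel of the action on $\Sigma$ is semiregular. Then $D(G)>2$ if and only if one of the following holds.
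\begin{enumerate}
\item $G=\GL(2,3)$, of degree $8$.
\item $G=\AGL(3,2)\times\sym(2)$, acting on $\Sigma\times\{1,2\}$ with $m=8$.
\item $\alt(m)\times 1 \leq G \leq \sym(m)\times\sym(k)$, acting on $\Sigma\times\{1,\dots,k\}$, and $m \geq 2^k+\varepsilon$. Here $\varepsilon=0$ if $\sym(m)\times 1\leq G$. Otherwise $\varepsilon=2$ if the projection of $G$ to $\sym(k)$ has a regular subset, and $\varepsilon=1$ if it does not.
\end{enumerate}
In cases \textup{(i)} and \textup{(ii)} we have $D(G)=3$.
\end{shtheorem}

The groups in (ii) and (iii) are not semiprimitive, so Theorem~\ref{t:kernel} contains Theorem~\ref{t:known}(ii), which its proof uses when $k\leq 3$. For $k=2$, the distinguishing numbers in (iii) were computed by Chen, Devillers, Morgan and Rober \cite{cdmr}.

Our main result makes no assumption on normal subgroups or on transitivity. The \emph{minimal degree}, or \emph{motion}, $\mu(G)$ is the least number of points moved by a non-identity element of $G$. For $d \geq 5$, let $\Gamma_d$ be the class of finite groups with no section isomorphic to $\alt(d)$.

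\begin{shtheorem}\label{t:motion}
For each $d\geq 5$ there is an integer $f(d)$ with the following property. If $G$ is a non-trivial finite permutation group whose point stabilisers lie in $\Gamma_d$, and $\mu(G)\geq f(d)$, then $D(G)=2$.
\end{shtheorem}

The usual route from motion to regular subsets is the Motion Lemma, which gives $D(G)=2$ when $\mu(G)\geq 2\log_2|G|$ (see \cite{cns,ct,gluck,rs}). The bound in Theorem~\ref{t:motion} depends on neither the order nor the degree of $G$. It cannot be obtained by choosing a subset uniformly at random. For example, a binary linear code of length $n$ and dimension at least $3n/5$ acts on $n$ disjoint pairs, and may have minimal degree linear in $n$, but the proportion of regular subsets tends to $0$.

A soluble permutation group has distinguishing number at most five \cite{seress_sol}, and it has a set stabiliser with all orbits of length at most six \cite{sabatini}. Both bounds are sharp. Part~(i) of the next result shows that they can be attained only when the minimal degree is bounded. Part~(ii) relaxes the definition of semiprimitivity: a non-identity element of an intransitive normal subgroup has to move only a fixed number of points, instead of all of them.

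\begin{shcorollary}\label{c:groups}
\leavevmode
\begin{enumerate}
\item Every non-trivial finite soluble permutation group of minimal degree at least $f(5)$ has distinguishing number two.
\item Fix $d \geq 5$. Let $G$ be transitive with point stabiliser in $\Gamma_d$, and assume that $\mu(N)\geq f(d)$ for every non-trivial intransitive normal subgroup $N$. Then $D(G)=2$, with finitely many exceptions.
\end{enumerate}
\end{shcorollary}

The motion and distinguishing number of a graph are those of its automorphism group. Babai \cite{babai} proved Tucker's conjecture that two colours suffice for connected locally finite graphs of infinite motion. He also asked whether, for connected graphs of bounded valency, a sufficiently large finite motion is enough. The question is recorded in \cite{ikpw}, where claw-free graphs are treated. We answer it for all finite graphs.

\begin{shcorollary}\label{c:graph}
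Let $k \geq 4$. Every finite connected graph with maximum valency at most $k$ and motion at least $f(k+1)$ has distinguishing number at most two.
\end{shcorollary}

The dependence on $d$ in Theorem~\ref{t:motion} is necessary. If $2^t<d$, then $\sym(d)$ acting diagonally on $t$ copies of $\{1,\dots,d\}$ has minimal degree $2t$ and no regular subset. Hence $f(d)>2\log_2 d-2$. The best possible statement would be that $f(d)=O(\log d)$. We do not prove this, and the function given by our argument grows very much faster.

In Section~\ref{s:reductions} we collect general tools and prove Theorem~\ref{t:motion} for groups with bounded orbits. Section~\ref{s:methods} gives two constructions of subsets inside a single block, and Section~\ref{s:proof} contains the proofs of the results above. We rely on the Classification of Finite Simple Groups through Theorem~\ref{t:known} and Lemma~\ref{l:base}, but we need no new computation.

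\section{Reduction lemmas}\label{s:reductions}

All groups and sets are finite. We write $G_\Delta$ and $G_{(\Delta)}$ for the setwise and pointwise stabilisers of $\Delta$, and $G^\Delta$ for the group induced on an invariant set $\Delta$. The derived subgroup of $G$ is $G'$. Note that $\Gamma_d$ is closed under subgroups, quotients and extensions.

We begin with a theorem of Burness and Shalev \cite{bs}.

\begin{lemma}\label{l:base}
For each $d \geq 5$ there is an integer $\beta(d)$ such that every primitive group with point stabiliser in $\Gamma_d$ has a base of size at most $\beta(d)$.
\end{lemma}

We will also use a standard averaging argument. If $P$ is transitive of degree $m$ and the subsets $A$ and $W$ satisfy $|A||W|<m$, then some translate of $A$ is disjoint from $W$. In particular, if $P$ has a base of size at most $\beta$, then
\begin{equation}\label{e:mindeg}
\mu(P)\geq m/\beta.
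\end{equation}

The first part of the next lemma is well known (compare \cite{dolfi,gluck,hp}). The deduction of the second part from the first is due to Lei, Wang and Zhao \cite[Theorem~1.1]{lwz}. We include both proofs, as they are short.

\begin{lemma}\label{l:lists}
Let $L\leq\sym(E)$ with $L\in\Gamma_d$.
\begin{enumerate}
\item We have $D(L)\leq d$, and hence $|L|\leq d^{|E|}$.
\item If each point of $E$ is given a list of $d$ distinct integers, then there is a distinguishing colouring in which each point receives a colour from its list.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may colour the orbits separately, so assume that $L$ is transitive. We show by induction that $L$ has at least $d$ regular orbits on the colourings $E\to\{1,\dots,d\}$. This is clear if $|E|=1$. If $L$ is primitive, then $2\leq D(L)\leq d-1$ by Theorem~\ref{t:known}(i), and different choices of $D(L)$ colours give different orbits. Otherwise, let $\Sigma$ be a maximal invariant partition and let $\sigma\in\Sigma$. Translating $d$ regular orbits of $(L_\sigma)^\sigma$ by $L$, we obtain $d$ types of colouring of each part, and $L$ preserves the types. Given a distinguishing colouring $u$ for $L^\Sigma$, give each part $\tau$ a colouring of type $u(\tau)$. The result is distinguishing, and inequivalent choices of $u$ give inequivalent colourings.

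For (ii), let the list of $e$ be $a_{e,1}<\dots<a_{e,d}$ and put $\phi_e(j)=\sum_{i<j}(a_{e,i}+a_{e,i+1})/2$. Then $\phi_e(i)-\phi_e(j)>a_{e,j}(i-j)$ for $i\neq j$. Choose a distinguishing colouring $u\colon E\to\{1,\dots,d\}$ that maximises $\sum_e\phi_e(u(e))$, and put $\chi(e)=a_{e,u(e)}$. Suppose that $1\neq g\in L$ preserves $\chi$. Then $\tilde u(e)=u(e^g)$ defines a distinguishing colouring different from $u$, and $\sum_e\chi(e)(\tilde u(e)-u(e))=0$. Thus $\sum_e\phi_e(\tilde u(e))>\sum_e\phi_e(u(e))$, a contradiction.
\end{proof}

We now consider groups with bounded orbits. As in Babai's work \cite{babai}, we colour one orbit at a time, and we deal with an abelian normal subgroup by choosing one point from each of its orbits. For non-abelian normal subgroups we use the following lemma, which is in the spirit of \cite[Theorem~1.3]{babai} but treats several simple factors at once.

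\begin{lemma}\label{l:two}
Let $S=T_1\times\dots\times T_n$ be a product of non-abelian simple groups acting on a set, and let $\lambda$ be a point. There is a subset $\Lambda\subseteq\lambda^S$ of size one or two such that $S_\Lambda$ does not project onto any $T_i$ that moves $\lambda$.
\end{lemma}

\begin{proof}
A factor that fixes $\lambda$ acts trivially on $\lambda^S$ and may be discarded. So assume that $A=S_\lambda$ contains no $T_i$. Choose $I$ maximal such that $A$ projects onto $S_I=\prod_{i\in I}T_i$. Then $A\cap S_I$ is normal in $S_I$ and contains no $T_i$, so it is trivial. Choose $y\in S_I$ with $y_i\neq1$ for all $i\in I$.

If $x\in A\cap A^y$, then $x^{-1}yxy^{-1}\in A\cap S_I=1$. Hence, for $i\in I$, the projection of $A\cap A^y$ to $T_i$ centralises $y_i$ and is proper. Suppose that $A$ projects onto $T_j$ with $j\notin I$. By the maximality of $I$, the projection of $A$ to $S_I\times T_j$ is the graph of an epimorphism $S_I\to T_j$, and this factors through an isomorphism $T_i\to T_j$ with $i\in I$. So $A\cap A^y$ does not project onto $T_j$ either. Finally, $A\cap A^y$ has index at most two in the stabiliser of $\Lambda=\{\lambda,\lambda^y\}$, and no $T_i$ has a subgroup of index two.
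\end{proof}

For a group $K$ and $j\geq1$, let $K[j]$ be the intersection of the normal subgroups of $K$ of index at most $j$. Then $K[1]=K$, and $L[j]\leq K[j]$ whenever $L\leq K$.

\begin{lemma}\label{l:bounded}
Let $K$ act on $\Omega$. Assume that, for every $j \geq 1$, each non-identity element of $K[j]$ acts non-trivially on at least $j$ orbits of $K$. Then some subset of $\Omega$ has trivial stabiliser in $K$. In particular, this holds if all orbits have length at most $b$ and each non-identity element acts non-trivially on at least $b!$ orbits.
\end{lemma}

\begin{proof}
The last assertion follows from the first, since $K[b!]=1$ in that case. For the first we use induction on $|\Omega|$. If $\Omega$ is empty, then $K=1$, so let $O$ be an orbit. Write $\soc(K)=B\times S$, where $B$ is abelian and $S$ is a product of non-abelian simple groups. Let $\mathcal B$ be the set of $B$-orbits in $O$ and fix $\lambda\in\mathcal B$. Let $\mathcal Y$ be the set of non-abelian minimal normal subgroups of $K$ that act non-trivially on $O$.

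Each $Y\in\mathcal Y$ moves $\lambda$. Indeed, otherwise $Y$ fixes every member of $\mathcal B$ and centralises a transitive abelian group on it, so $Y^O$ is both abelian and perfect. If $\mathcal Y$ is empty, put $\Lambda=\emptyset$. Otherwise take $\Lambda\subseteq\lambda^S$ from Lemma~\ref{l:two}, and note that $\Lambda\neq\lambda^S$. Let $\Delta$ be the union of the members of $\Lambda$, together with one point from every other member of $\mathcal B$ if $B^O\neq1$. Then $L=K_\Delta$ stabilises $\Lambda$, and we have
\begin{enumerate}[(a)]
\item $L\cap B$ acts trivially on $O$;
\item $L\cap\soc(K)$ does not project onto any $Y\in\mathcal Y$.
\end{enumerate}
For (a), the group $L\cap B$ acts trivially on each member of $\mathcal B\setminus\Lambda$. It is centralised by $S$, so it also acts trivially on each member of $\Lambda$. For (b), the projection of $L\cap\soc(K)$ to $S$ lies in $S_\Lambda$.

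It now suffices to show that the action of $L$ on $\Omega\setminus O$ satisfies the hypothesis. If it does not, then for some $j$ there is $1\neq v\in L[j]$ that acts non-trivially on exactly $j$ orbits of $K$, one of which is $O$. The normal closure $V$ of $v$ in $K$ acts trivially on all other orbits, so $V\leq K[j]$ and $V\cap K[j+1]=1$.

If $C$ is a normal subgroup of index $j+1$ in $K$, then $V$ lies in every larger normal subgroup. So $VC/C$ is trivial or is the unique minimal normal subgroup of $K/C$. Hence $V$ has $K$-invariant subgroups $V_1,\dots,V_n$, with trivial intersection, such that each $V/V_i$ is a chief factor of $K$. Taking $n$ minimal, we see that $V$ is the direct product of the minimal normal subgroups $V \cap \bigcap_{l\neq i}V_l$. Thus $v\in\soc(K)$.

By (a), $v$ has non-trivial projection to some $Y\in\mathcal Y$, and then $Y=[V,Y]\leq V$. Choose a normal subgroup $C$ of index $j+1$ that does not contain $Y$. Then $C$ centralises $Y$, so $v\notin C$. Since $v\in L[j]$, this gives $|L:L\cap C|>j$, and hence $K=LC$. The projection of $L\cap\soc(K)$ to $Y$ is therefore a non-trivial normal subgroup of $K$. So it equals $Y$, contrary to (b).
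\end{proof}

The final lemma of this section says that if we repeatedly fix a few points, and never a whole orbit at once, then a positive proportion of the points is left over.

\begin{lemma}\label{l:leftover}
Let $K_0\in\Gamma_d$ act on a set $I$, and let $K_0\geq K_1\geq\dots\geq K_t$. For $1 \leq i \leq t$, let $F_i\subseteq I$ be a set of size at most $s$ that contains no orbit of $K_{i-1}$ and is fixed pointwise by $K_i$. Then at least $|I|/(3d^s)$ points of $I$ lie in no $F_i$.
\end{lemma}

\begin{proof}
Assume that $n=|I|>0$, and let $Y$ be the set of points in no $F_i$. The sets $F_i$ are disjoint. A point $a\in F_i$ has an image under $K_{i-1}$ outside $F_i$, and this image lies in $Y$ or in some $F_l$ with $l>i$. Repeating this, we reach a point $\rho(a)\in Y$ in the $K_{i-1}$-orbit of $a$. For $y\in Y$ put $\rho(y)=y$ and $n_y=|\rho^{-1}(y)|$.

For $a\in F_i$, let $\ell(a)$ be the length of its $K_{i-1}$-orbit. This orbit contains every point of $\rho^{-1}(\rho(a))$ outside $F_1\cup\dots\cup F_{i-1}$. Hence $\prod_{a\notin Y}\ell(a)\geq\prod_{y \in Y} n_y!$. On the other hand, $\ell(a)\leq|K_{i-1}^I:K_i^I|$. By the inequality $x!\geq(x/3)^x$, the convexity of $x\log x$ and Lemma~\ref{l:lists}(i),
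\[
\left(\frac{n}{3|Y|}\right)^n\leq\prod_{y\in Y}n_y!\leq|K_0^I|^s\leq d^{sn}. \qedhere
\]
\end{proof}

\section{Combinatorial methods}\label{s:methods}

In the proof of Theorem~\ref{t:motion}, certain blocks will be recognised by the sizes of the subsets chosen inside them. This section provides those subsets. A subset of a set $A$ is \emph{heavy} if it has more than $|A|/2$ points. A \emph{tower of height $J$} on $A$ is a sequence of partitions $\Sigma_0,\dots,\Sigma_J$, from the partition into singletons to $\{A\}$, in which each part of $\Sigma_i$ is a union of at least two parts of $\Sigma_{i-1}$.

\begin{lemma}\label{l:heavy}
Let $A$ be non-empty, let $X\leq\sym(A)$ and let $B$ be an abelian normal subgroup of $X$.
\begin{enumerate}
\item There is a heavy subset $\Delta$ with $B\cap(X_\Delta)'=1$.
\item For each $q$ there is $J(q)\geq2$, depending only on $q$, with the following property. If $X$ preserves every partition in a tower of height $J(q)$, then there are a subgroup $S\leq X$ with $B\cap S'=1$ and $q$ heavy subsets of distinct sizes whose stabilisers in $X$ lie in $S$.
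\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{pair} we mean a $B$-orbit of length two. An element of $B$ that fixes a point acts trivially on the $B$-orbit of that point.

For (i), take all fixed points of $B$ and all but one point from every other $B$-orbit. If there is a pair, then add the missing point of one pair. The resulting set $\Delta$ is heavy. The group $B\cap X_\Delta$ acts trivially outside the exceptional pair. Since $X_\Delta$ stabilises that pair, $(X_\Delta)'$ acts trivially on it. This proves (i).

For (ii), let $O$ be a $B$-orbit and let $Y\subseteq O$ with $\gcd(|Y|,|O|)=1$. There is a unique point $z\in O$ such that the elements of $B^O$ taking $z$ to the points of $Y$ have product $1$. We call $z$ the \emph{centre} of $Y$. Since $X$ normalises $B$, it maps centres to centres. Moreover, $Y$ has a translate with any prescribed centre.

Fix a point $z_O$ in each $B$-orbit $O$, and let $Z$ be the set of these points. Consider the subsets that meet every $O$ in a set with size coprime to $|O|$ and centre $z_O$. Their stabilisers lie in $X_Z$, and $B\cap X_Z=1$. The set of their sizes is symmetric about $|A|/2$. Being a sumset, it has at least $1+\sum_O(\psi(|O|)-1)$ elements, where $\psi(n)$ counts the integers in $\{0,\dots,n\}$ coprime to $n$. If it has more than $2q$ elements, then we may take $S=X_Z$. Now $\psi(n)\geq2$ for $n\neq2$, and $\psi(n)\to\infty$. So we may assume that at most $n_0$ points lie outside pairs, where $n_0$ depends only on $q$.

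Put $t=2q+2$ and choose $J=J(q)$ with $2^{J-t}>n_0+4q$. We will select a set $\mathcal F$ of pairs and use only subsets $\Delta$ of the following kind. Each pair in $\mathcal F$ is contained in $\Delta$ or disjoint from it, and $\Delta$ meets every other $B$-orbit $O$ in a set of size $\max\{1,|O|-1\}$ with centre $z_O$. Then $X_\Delta$ stabilises $\mathcal F$ and $Z_0=\{z_O:O\notin\mathcal F\}$. Also, $\Delta$ is heavy if it contains more than half of the pairs in $\mathcal F$. Call a part of $\Sigma_1$ \emph{clean} if each of its points lies in a pair.

First assume that $B$ moves at least $4q$ clean parts. Let $\sigma$ be such a part. For $y\in\sigma$ we have $B_y\leq B_\sigma<B$ and $|B:B_y|=2$, so $B_y=B_\sigma$. Thus $\sigma$ has a $B$-orbit of length two, and it meets at least two pairs, all having the same pointwise stabiliser in $B$. Choose $2q$ such parts from different $B$-orbits, and let $\mathcal F$ consist of one pair meeting each of them. Then $S=X_{Z_0}$ satisfies $B\cap S=1$. The required subsets are obtained by including $j$ of the pairs in $\mathcal F$, for $q<j\leq2q$.

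Now assume that $B$ moves fewer than $4q$ clean parts. Since $|\Sigma_t| \geq 2^{J-t}$, there is $A_t\in\Sigma_t$ in which every part of $\Sigma_1$ is a union of pairs. Choose $A_1\subset\dots\subset A_t$ with $A_i\in\Sigma_i$. Choose a pair $P_1\subseteq A_1$ and, for $i\geq2$, a pair $P_i$ inside a part of $\Sigma_1$ contained in $A_i\setminus A_{i-1}$. Let $\mathcal F=\{P_1,\dots,P_t\}$. Let $\Delta$ omit $P_1$, include $P_2$, and include $j$ of the other $2q$ pairs, where $q<j\leq2q$.

For $2\leq i\leq t$, the set $A_i$ is the only part of $\Sigma_i$ that contains two members of $\mathcal F$. So $X_\Delta$ stabilises $\{P_1,\dots,P_i\}$. As it cannot interchange $P_1$ and $P_2$, it lies in the subgroup $S$ of $X_{Z_0}$ that stabilises every $P_i$. Now $B\cap S$ acts trivially outside $P_1\cup\dots\cup P_t$, and $S'$ acts trivially on this set. Hence $B\cap S'=1$.
\end{proof}

The second construction applies to a block on which a primitive group of large degree is induced.

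\begin{lemma}\label{l:chain}
For positive integers $\beta$ and $t$ there are positive integers $s_0=s_0(\beta)$ and $m_0=m_0(\beta,t)$ with the following property. Let $P$ be transitive of degree $m>m_0$, with a base of size at most $\beta$, and let $1\neq X\leq P$. Then there are subsets $E_0\subset\dots\subset E_t$, each regular for $X$, such that $|E_j|=s_0+j$ and $E_t$ contains no orbit of $X$.
\end{lemma}

\begin{proof}
Put $s_0=2\beta+(2\beta)!$, $s=s_0+t$ and $m_0=\beta(s^2+s\cdot s!)$. For a set $F$ of size at most $s$, let $W(F)$ be the union of $F$ and the $X$-orbits of length at most $s$ that meet $F$. Then $|W(F)|\leq s^2$.

Take a base for $P$ of size at most $\beta$, and delete one point from each $X$-orbit that it contains. This leaves a base $A_1$ for $X$. Do the same with a translate of the original base that avoids $W(A_1)$, to obtain $A_2$. Then $A_1$ and $A_2$ are disjoint bases for $X$, and their union contains no $X$-orbit.

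We enlarge this union one point at a time. Suppose that $F\supseteq A_1\cup A_2$ has fewer than $s$ points and contains no $X$-orbit. Call $\omega\notin F$ \emph{bad} if some $g\in X_{F\cup\{\omega\}}$ moves $\omega$. In that case $\omega=\alpha^g$ with $\alpha\in F$, and $g$ maps the base $F\setminus\{\alpha\}$ into $F$. Since $g$ is determined by this restriction, there are at most $s\cdot s!$ bad points.

Choose $1\neq x\in X$, with $x\in X_F$ if $X_F\neq1$. By \eqref{e:mindeg}, $x$ moves a point $\omega\notin W(F)$ that is not bad. Then $F\cup\{\omega\}$ contains no $X$-orbit, and $X_{F\cup\{\omega\}}\leq X_F$, with strict inclusion unless $X_F=1$. Initially $|X_F|\leq(2\beta)!$, so all the sets of size at least $s_0$ produced in this way are regular.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

We prove Theorems~\ref{t:kernel} and~\ref{t:motion} in turn, and then deduce the corollaries.

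\begin{proof}[Proof of Theorem~\ref{t:kernel}]
Let $P=G^\Sigma$ and let $N$ be the kernel. We start with a variant of \cite[Lemma~2.2]{dhm}. If $D(P)\leq k+1$, take a distinguishing colouring $u\colon\Sigma\to\{0,\dots,k\}$ that uses the colour $1$, and choose $u(\sigma)$ points from each part $\sigma$. The stabiliser of this set lies in $N$ and fixes a point, so it is trivial. By Theorem~\ref{t:known}(i), we may therefore assume that either $P\geq\alt(m)$ with $m\geq k+2$, or $k=2$ and $P$ is one of the five groups listed there. The groups in (i)--(iii) all satisfy this assumption.

We claim that $G$ is semiprimitive or has a normal subgroup whose orbits meet each part of $\Sigma$ exactly once. First let $k\leq3$, and suppose that $M$ is an intransitive normal subgroup that is not semiregular. Then $M\not\leq N$, so $M$ is transitive on $\Sigma$. The $M$-orbits cut each part into at least two sets of equal size. Since $k$ is prime, the claim follows.

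Now let $k\geq4$, so $m\geq k+2 \geq 6$. For $\sigma\in\Sigma$, the group $G_\sigma$ involves $\alt(m-1)$ and $\sym(\sigma)$ does not. Since $G_{(\sigma)}\cap N=1$, it follows that $H_\sigma=(G_{(\sigma)})'$ is isomorphic to $\alt(m-1)$ and centralises $N$. So the normal subgroup $H=\langle H_\sigma:\sigma\in\Sigma\rangle$ is a perfect central extension of $\alt(m)$ by $H\cap N$. The Schur multiplier of $\alt(m)$ has order $6$ if $m\in\{6,7\}$ and order $2$ if $m \geq 8$. Also $|H\cap N|$ divides $k$, and $k\in\{4,5\}$ if $m\leq7$. Hence $|H\cap N|\leq2$. In the double cover of $\alt(m)$, a product of two disjoint transpositions lifts only to elements of order four, whereas it lifts to an involution in some $H_\sigma$. Thus $H\cong\alt(m)$. The stabiliser of $\sigma$ in $H$ is then $H_\sigma$, which fixes $\sigma$ pointwise. This proves the claim.

If $G$ is semiprimitive, then Theorem~\ref{t:known}(ii) applies. So we may assume that $G\leq P\times L$ acts on $\Sigma\times\{1,\dots,k\}$, where $L$ is the projection to $\sym(k)$. Put $Q=G\cap(P\times1)$. Then $N=G\cap(1\times L)$ and $P/Q\cong L/N$. We regard a subset of $\Sigma\times\{1,\dots,k\}$ as a colouring $\chi$ of $\Sigma$ whose colours are the subsets of $\{1,\dots,k\}$.

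First assume that $k=2$ and $P$ is one of the five groups. Suppose that $P$ has a distinguishing $4$-colouring with two classes of different sizes. Giving these classes the colours $\{1\}$ and $\{2\}$, we see that $D(G)=2$. This settles the degrees $6$, $7$ and $11$. In $\mathrm M_{12}$, the stabiliser of a hexad is $\sym(6)$, and its actions on the hexad and on the complement differ by an outer automorphism. So the stabiliser of a $2$-set and a disjoint $3$-set is $\sym(2)\times\sym(3)$, and it acts on the complement of their hexad as the symmetry group of a hexagon. The latter group has a regular subset of size three. We obtain a distinguishing colouring with classes of sizes $2,3,3,4$, so $D(G)=2$.

Let $P=\AGL(3,2)$. As $P$ is perfect, $G=P\times\sym(2)$. Both $P$ and its point stabiliser $\PSL(3,2)$ need four colours, so every class of a distinguishing $4$-colouring has size two. There are $2520<2|P|$ colourings with these class sizes, so the distinguishing ones form a single $P$-orbit. Hence the interchange of $\{1\}$ and $\{2\}$ is always induced by an element of $P$, and $D(G)>2$. With three colours, we may give the parts in the four classes the patterns $(1,1)$, $(2,2)$, $(3,3)$ and $(1,2)$. Thus $D(G)=3$.

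Finally, assume that $P\geq\alt(m)$ and $m\geq k+2$. Then $Q\geq\alt(m)$. This was shown above for $k\geq4$, and for $k\leq3$ it follows from $P/Q\cong L/N$.

Suppose that $Q=\sym(m)$, so $G=\sym(m)\times L$ and $L$ is regular. Then $\chi$ gives a regular subset if and only if it is injective and its image has trivial stabiliser in $L$. This is impossible if $m\geq2^k$. If $m<2^k$, then we can choose an image that contains exactly one or exactly $k-1$ singletons, and its stabiliser is trivial.

Suppose that $Q=\alt(m)$. A regular subset requires at least $m-1$ colours, so there is none if $m\geq2^k+2$. Let $\chi$ use exactly $m-1$ colours, with $U$ the repeated colour. Using the transposition of the two parts coloured $U$ to adjust parity, we see that $\chi$ gives a regular subset if and only if no non-identity element of $L_U$ stabilises the image of $\chi$. For $m=2^k+1$, this can be arranged exactly when $L$ has a regular subset. For $m\leq2^k$, take $U=\{1\}$, so $|L_U|\leq|L:N|\leq2$. If $L_U$ contains an element $l$ moving a point $j$, choose the image to contain $\{j\}$ but not $\{j^l\}$. This gives a regular subset and completes the proof.
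\end{proof}

The plan for Theorem~\ref{t:motion} is as follows. We divide $\Omega$ into blocks of bounded size and reserve some of them, passing to smaller subgroups until we reach one that fixes every block. This subgroup still has large motion on the remaining blocks, so Lemma~\ref{l:bounded} applies there. We then choose subsets of the reserved blocks that force the stabiliser of the whole set into this subgroup.

\begin{proof}[Proof of Theorem~\ref{t:motion}]
We first fix constants, all depending only on $d$. Let $J=J(d+1)$ and $b_0=1$. For $1\leq i\leq J$ put
\[
\beta_i=\beta(\max\{d,b_{i-1}+1\}),\qquad b_i=b_{i-1}\,m_0(\beta_i,d+1).
\]
Then put
\[
b=b_J,\qquad c=b!,\qquad s=d+1+\max_i s_0(\beta_i),\qquad \delta=\frac1{3d^s},\qquad r=2\left(s+\frac c\delta\right).
\]
Choose $f=f(d)$ so that
\begin{equation}\label{e:f}
f/b\geq r+(c+1)s\qquad\text{and}\qquad(\delta/c)^c f/b\geq c(s+1).
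\end{equation}
Let $G\leq\sym(\Omega)$ satisfy the hypotheses.

\medskip
\noindent\emph{Step 1: atoms and cells.}
On each $G$-orbit choose an unrefinable chain $\Sigma_0,\dots,\Sigma_h$ of $G$-invariant partitions, from the singletons to the whole orbit. Let $m_i$ be the number of parts of $\Sigma_{i-1}$ in a part of $\Sigma_i$.

Suppose that $m_i>m_0(\beta_i,d+1)$ for some $i\leq\min\{h,J\}$, and take the least such $i$. We call the parts of $\Sigma_{i-1}$ \emph{atoms} and the parts of $\Sigma_i$ \emph{wide cells}. The stabiliser of a wide cell $C$ induces a primitive group $P_C$ on the atoms in $C$. The stabiliser of an atom is an extension of a group in $\Gamma_d$ by a subgroup of $\sym(b_{i-1})$. Hence $P_C$ has a base of size at most $\beta_i$, and Lemma~\ref{l:chain} applies to $P_C$ with $t=d+1$. Write $s_C=s_0(\beta_i)$.

If there is no such $i$, we call the parts of $\Sigma_{\min\{h,J\}}$ both \emph{atoms} and \emph{narrow cells}. A narrow cell is either a whole $G$-orbit or carries a tower of height $J$ preserved by its stabiliser.

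The atoms form a $G$-invariant partition of $\Omega$ into sets of size at most $b$. Let $N$ be the kernel of the action on the atoms, and let $R$ be the soluble radical of $N$. For $K\leq G$ define
\[
M_1(K)=R\cap K',\qquad M_{j+1}(K)=M_j(K)'.
\]
These subgroups are normal in $K$, and $M_j(L)\leq M_j(K)$ if $L\leq K$. Since $R$ embeds in a direct power of $\sym(b)$, we have $M_{c+1}(K)=1$.

\medskip
\noindent\emph{Step 2: a chain of subgroups.}
We construct subgroups $K_1\geq\dots\geq K_t$, cells $C_1,\dots,C_t$, and sets $F_i$ of at most $s$ atoms in $C_i$, such that $K_i$ stabilises every atom in $C_i$. An atom is \emph{free at stage $i$} if it is not in $F_1\cup\dots\cup F_i$. For $v\in N$, let $w_i(v)$ be the number of atoms free at stage $i$ on which $v$ acts non-trivially. This number is invariant under conjugation by $K_i$. We will maintain the condition
\begin{equation}\label{e:invariant}
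w_i(v)\geq r+js\qquad\text{whenever }1\leq j\leq c\text{ and }1\neq v\in M_j(K_i).
\end{equation}

Let $C_1$ be any cell. If it is narrow, put $F_1=\{C_1\}$. If it is wide, let $F_1$ be a regular subset for $P_{C_1}$ of size $s_{C_1}$. For $a\in F_1$, let $\Delta_a=a$ if $|a|\leq2$, and otherwise let $\Delta_a$ consist of all but one point of $a$. Let $K_1$ be the subgroup of $G$ that stabilises $a$ and $\Delta_a$ for every $a\in F_1$. A subgroup of index at most two in $K_1$ fixes a point, so $K_1\in\Gamma_d$. Moreover, $w_1(v)\geq f/b-s\geq r+cs$ for all $1\neq v\in N$, so \eqref{e:invariant} holds for $i=1$.

Suppose that $K=K_i$ has been constructed. If $K\leq N$, we stop and put $t=i$. Otherwise, call $v\neq1$ \emph{critical at level $j$} if $v\in M_j(K)$ and $w_i(v)<r+(j+1)s$. Let $u$ and $v$ be critical at levels $j\leq l$, respectively. Then $[u,v]\in M_{j+1}(K)$, and $[u,v]$ acts trivially on every atom on which $u$ does. So $[u,v]=1$, by \eqref{e:invariant} or because $M_{c+1}(K)=1$. Therefore, the critical elements generate an abelian normal subgroup $B$ of $K$, and $B\leq N$.

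Since $K\not\leq N$, at least one of the following three operations is available. We perform one of them.
\begin{enumerate}[(A)]
\item Suppose that $K$ moves a narrow cell $a$. Put $C_{i+1}=a$ and $F_{i+1}=\{a\}$. Apply Lemma~\ref{l:heavy}(ii) to $(K_a)^a$ and $B^a$ with $q=d+1$. Let $K_{i+1}$ be the preimage of $S$ in $K_a$, and keep $d$ of the heavy subsets, none of size $|a|-1$.
\item Suppose that $K$ moves a wide cell $C$. Take $E_0\subset\dots\subset E_{d+1}$ from Lemma~\ref{l:chain} with $X=P_C$. Put $C_{i+1}=C$ and $F_{i+1}=E_d$.
\item Suppose that $K$ stabilises every cell but moves an atom in a wide cell $C$. Take $E_0\subset\dots\subset E_{d+1}$ from Lemma~\ref{l:chain}, where $X$ is the group induced by $K$ on the atoms in $C$. Put $C_{i+1}=C$ and $F_{i+1}=E_{d+1}$.
\end{enumerate}
In (B) and (C), for each $a\in F_{i+1}$ we choose a heavy subset $\Delta_a\subseteq a$ by applying Lemma~\ref{l:heavy}(i) to $(K_a)^a$ and $B^a$. We let $K_{i+1}$ be the subgroup of $K$ that stabilises $a$ and $\Delta_a$ for every $a\in F_{i+1}$.

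In all three cases $K_i$ moves an atom in $C_{i+1}$ and $K_{i+1}$ does not. So the cells $C_1, C_2, \dots$ are distinct and the process terminates. In addition, $F_{i+1}$ contains no orbit of $K_i$ on the atoms, and $B\cap K_{i+1}'$ acts trivially on each atom in $F_{i+1}$.

To check \eqref{e:invariant} at stage $i+1$, let $1\neq v\in M_j(K_{i+1})$. If $v$ was not critical at level $j$, then $w_{i+1}(v)\geq w_i(v)-s\geq r+js$. If it was, then $v\in B\cap K_{i+1}'$, so $w_{i+1}(v)=w_i(v)\geq r+js$.

\medskip
\noindent\emph{Step 3: the motion of $K_t$.}
We claim that $w_t(v)\geq c$ for all $1\neq v\in K_t$. By Lemma~\ref{l:leftover}, the following holds for $1\leq i\leq l\leq t$.
\begin{quote}
$(*)$ If $I$ is a $K_i$-invariant set of atoms free at stage $i$, then at least $\delta|I|$ of them are free at stage $l$.
\end{quote}

First assume that $v\in R$. Since $r/2\geq c$, we may assume that $w_t(v)<r/2$. Let $i$ be least with $w_i(v)<r/2$. Then $i\geq2$ and $w_i(v)\geq r/2-s$. For $g\in K_i$ we have $[v,g]\in M_1(K_i)$ and $w_i([v,g])\leq2w_i(v)<r$. So \eqref{e:invariant} shows that $v$ is central in $K_i$. The set of atoms counted by $w_i(v)$ is therefore $K_i$-invariant, and $(*)$ gives $w_t(v)\geq\delta(r/2-s)=c$.

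Now assume that $v\in N\setminus R$. The socle of $N/R$ is a product of non-abelian simple groups, and its centraliser in $N/R$ is trivial. For each simple factor $T$, let $I(T)$ be the set of atoms $a$ such that $N_{(a)}R/R$ centralises $T$. Then $I(T^g)=I(T)^g$ for $g\in G$. We need two bounds on these sets.

Let $H \neq 1$ be the last term of the derived series of the preimage of $T$ in $N$. If $a\notin I(T)$, then the normal subgroup $N_{(a)}R/R$ of $N/R$ contains $T$. So $H^a$ is soluble and perfect, and hence trivial. Thus $H$ moves only points of atoms in $I(T)$, and $|I(T)|\geq f/b$. Next, for a fixed atom $a$, the product of the factors $T$ with $a\in I(T)$ meets $N_{(a)}R/R$ trivially, so it embeds in a quotient of $N^a$. Hence there are at most $c$ such factors.

Fix a factor $T$ that $v$ does not centralise. Then $v$ acts non-trivially on every atom in $I(T)$. Let $n_i$ be the number of atoms in $I(T)$ that are free at stage $i$, so $w_t(v)\geq n_t$. We may assume that some $F_i$ meets $I(T)$, and we let $i_0$ be the least such $i$. For $i\geq i_0$ the group $K_i$ stabilises an atom in $I(T)$, so the orbit $T^{K_i}$ has at most $c$ members.

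Suppose that $i_0\leq i\leq l$ and $T^{K_i}=T^{K_l}$. Apply $(*)$ to the atoms that are free at stage $i$ and lie in $I(U)$ for some $U\in T^{K_i}$. These sets $I(U)$ are permuted transitively by $K_l$, so each has exactly $n_l$ atoms free at stage $l$. Therefore, $cn_l\geq\delta n_i$. The stages from $i_0$ to $t$ split into at most $c$ intervals on which $T^{K_i}$ is constant, and at most $s$ atoms are lost on entering each interval. By \eqref{e:f},
\[
n_t\geq(\delta/c)^c f/b-cs\geq c.
\]
This proves the claim.

\medskip
\noindent\emph{Step 4: the regular subset.}
Let $\Omega_0$ be the union of the atoms free at stage $t$. By Step~3 and Lemma~\ref{l:bounded}, some $\Delta_0\subseteq\Omega_0$ has trivial stabiliser in $K_t$. Since $K_t$ stabilises every atom, replacing $\Delta_0\cap a$ by its complement in a free atom $a$ does not change this stabiliser. So we may assume that $\Delta_0\cap a$ is never heavy in $a$.

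Let $\mathcal E$ be the set of cells treated by (A) or (B). Give a narrow cell in $\mathcal E$ the list of sizes of its $d$ heavy subsets, and give a wide cell $C\in\mathcal E$ the list $s_C+1,\dots,s_C+d$. By Lemma~\ref{l:lists}(ii), we can choose a \emph{label} from each list such that every element of $K_1$ that preserves $\mathcal E$ and the labels stabilises each cell in $\mathcal E$.

We extend $\Delta_0$ to a set $\Delta$ as follows. If $C_i$ is $C_1$ or was treated by (C), add $\Delta_a$ for every $a\in F_i$. If $C_i$ was treated by (A), add the heavy subset whose size is the label. If $C_i$ was treated by (B) and has label $s_{C_i}+j$, add $\Delta_a$ for $a\in E_j$ and add $a\setminus\Delta_a$ for $a\in E_d\setminus E_j$.

Define the \emph{value} of a narrow cell $a$ to be $|\Delta\cap a|$. Define the value of a wide cell to be the number of its atoms in which $\Delta$ is heavy. Then $G_\Delta$ preserves values, and the value of a cell in $\mathcal E$ is its label. A wide cell $C$ has value $0$ if it is not one of the $C_i$, value $s_C$ if it is $C_1$, and value $s_C+d+1$ if it was treated by (C). A narrow cell $a$ that is not one of the $C_i$ has value at most $|a|/2$. If $C_1$ is narrow and is moved by $G$, then $|C_1|\geq4$ and its value is $|C_1|-1$.

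Hence no other cell in the $G$-orbit of $C_1$ has the same value as $C_1$. So $G_\Delta$ stabilises $C_1$, and it also stabilises $\mathcal E$. It stabilises the set $F_1$ of atoms of $C_1$ in which $\Delta$ is heavy, and therefore it stabilises every $a\in F_1$ and every $\Delta_a$ with $a\in F_1$. That is, $G_\Delta\leq K_1$. By the choice of labels, $G_\Delta$ stabilises each cell in $\mathcal E$.

Suppose that $G_\Delta\leq K_{i-1}$, where $2\leq i\leq t$. Then $G_\Delta$ stabilises $C_i$, because either $C_i\in\mathcal E$ or $K_{i-1}$ stabilises every cell. In case (A), Lemma~\ref{l:heavy}(ii) gives $G_\Delta\leq K_i$. In cases (B) and (C), the atoms of $C_i$ in which $\Delta$ is heavy form a regular subset for the relevant group $X$. So $G_\Delta$ stabilises every atom in $C_i$. It then stabilises $\Delta_a$ for all $a\in F_i$, and again $G_\Delta\leq K_i$.

By induction, $G_\Delta\leq K_t$. Thus $G_\Delta$ stabilises $\Delta\cap\Omega_0=\Delta_0$, and so $G_\Delta=1$.
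\end{proof}

It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary~\ref{c:groups}]
Soluble groups lie in $\Gamma_5$, which gives (i). For (ii), write $f=f(d)$ and suppose that $D(G)>2$. By Theorem~\ref{t:motion}, some $1\neq g\in G$ moves fewer than $f$ points. Let $\Sigma$ be a maximal invariant partition, consisting of singletons if $G$ is primitive. The kernel of the action on $\Sigma$ is intransitive, so it does not contain $g$. Hence the parts have size less than $f$, and $\mu(G^\Sigma)<f$. The point stabiliser of $G^\Sigma$ lies in $\Gamma_e$, where $e=\max\{d,f\}$. Now Lemma~\ref{l:base} and \eqref{e:mindeg} give $|\Sigma|<\beta(e)f$, so $G$ has degree less than $\beta(e)f^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:graph}]
Let $G$ be the automorphism group and let $v_1$ be any vertex. Order the vertices as $v_1,\dots,v_n$ so that each $v_i$ with $i>1$ is adjacent to an earlier vertex. Let $H_i$ be the subgroup of $H_0=G_{v_1}$ that fixes every neighbour of $v_1,\dots,v_i$. Then $H_{i-1}$ fixes $v_i$ and acts on its neighbours with kernel $H_i$. So $H_{i-1}/H_i$ embeds in $\sym(k)$, and $H_n=1$. Therefore, $G_{v_1}\in\Gamma_{k+1}$, and the result follows from Theorem~\ref{t:motion}.
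\end{proof}

\end{document}
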